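\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title{Spectra, rigidity and stability of spherical joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spectrum of the Hodge Laplacian in all degrees on spherical joins of closed Riemannian manifolds, and the spectra of the connection Laplacian and the Einstein operator on joins of positive Einstein manifolds. The answers are product formulas for generating series. No stability assumption is needed: if the Einstein operator is unbounded below, we compute the eigenvalues of a family of self-adjoint extensions. This extends Kr\"oncke's theorem on sine-cones, which are the joins with two points. As applications, we characterize the stable joins and count their infinitesimal Einstein deformations.
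\end{abstract}

\section{Introduction and main results}

A metric $g$ is Einstein if $\ric_g$ is a constant multiple of $g$. Two basic problems about such a metric are to describe its deformations and to decide whether it is stable. At the linear level, both are problems about the spectrum of the Einstein operator $\Delta_E=\nabla^*\nabla-2\mathring R$ on symmetric $2$-tensors, and above all on transverse traceless (TT) tensors. They also arise for singular limits of Einstein manifolds. The simplest example is the sine-cone
\[
\big((0,\pi)\times M,\ d\theta^2+\sin^2\theta\, g\big),\qquad \ric_g=(n-1)g,\quad n=\dim M .
\]
For $M=S^p\times S^{n-p}$ with $p,n-p\geq2$ and $n\leq 8$, it is a limit of smooth Einstein manifolds constructed by B\"ohm \cite{Boh98}.

Kr\"oncke \cite[Theorem 1.1]{Kro21} expressed the spectra of a sine-cone on functions, $1$-forms and symmetric $2$-tensors through the spectra of $M$. For the Einstein operator he assumes that $M$ is \emph{physically stable}, that is, $\Delta_E|_{TT}\geq-(n-1)^2/4$ \cite[Theorem 2.11]{Kro21}. This excludes B\"ohm's examples. He also proposed extensions to differential forms and to iterated sine-cones. Later, Kr\"oncke and Szab\'o \cite{KS22} found the indicial roots of $\Delta_E$ on Ricci-flat cones with smooth link, and Verger \cite{Ver26} proved that the index of B\"ohm's metrics tends to infinity.

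In this paper we extend Kr\"oncke's theorem in three directions. We replace sine-cones by arbitrary spherical joins, whose singularities are in general not isolated. We treat differential forms of all degrees, with no curvature assumption. Finally, we remove the assumption of physical stability.

\subsection{Spectra of geometric operators}

Let $M_1,\dots,M_k$, $k\geq2$, be given. Each $M_i$ is either a closed connected Riemannian manifold of dimension $n_i\geq1$, called a \emph{closed factor}, or the two-point space $S^0$, with $n_i=0$. At least one factor is assumed to be closed. Let $\ol M_i$ be the cone $((0,\infty)\times M_i,dr_i^2+r_i^2g_i)$. For $M_i=S^0$, let $\ol M_i=\R$ and let $r_i$ be the absolute value. Put
\[
\wh M=\ol M_1\times\dots\times\ol M_k,\qquad s^2=\sum r_i^2,\qquad \wt M=M_1*\dots*M_k:=\{s=1\}\subset \wh M .
\]
The \emph{join} $\wt M$ has dimension $m=\sum(n_i+1)-1$, and $\wh M$ is the cone over it. For two closed factors its metric is $d\theta^2+\sin^2\theta\,g_1+\cos^2\theta\,g_2$. The sine-cone over $M$ is $M*S^0$, and the $\ell$-fold iterated sine-cone is the join of $M$ with $\ell$ copies of $S^0$.

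As in \cite{Kro21}, let
\[
\xi_n(x)=-\tfrac{n-1}2+\sqrt{\tfrac{(n-1)^2}4+x},\qquad \eta_n(y)=y(y+n-1).
\]
Eigenvalues are always repeated according to multiplicity. We record them in formal series with real powers of a variable $q$.

On an incomplete manifold, the Hodge Laplacian $\Delta_H$ means $d_{\min}^*d_{\min}+d_{\min}d_{\min}^*$, where $d_{\min}$ is the closure of $d$ on compactly supported forms. If $\Delta_H$ has discrete spectrum on $Y^n$, let $b_p$ be the dimension of its kernel on $p$-forms and set
\begin{align*}
Z_Y&=\sum_p\sum_\lambda t^pq^{\xi_n(\lambda-p(n-1-p))},\\
H_Y&=(1+tq)(1+tq^{-1})Z_Y+(1+tq)\sum_{p<n/2}b_pt^pq^{-p}+(t+q)\sum_{p\geq n/2}b_pt^pq^{p-n},
\end{align*}
where $\lambda$ runs over the eigenvalues on coexact $p$-forms. The series $H_Y$ determines the spectrum in every degree (Lemma \ref{standard}). We put $H_{S^0}=(1+t)(1+q)$.

\begin{thm}\label{mainforms}
The Hodge Laplacian of any join $\wt M$ has discrete spectrum, and
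\[
\frac{H_{\wt M}}{1-q^2}=\prod_{i=1}^k\frac{H_{M_i}}{1-q^2}.
\]
\end{thm}

For the sine-cone over any closed connected $M^n$, this gives
\[
(1-q)Z_{\wt M}=(1+t)Z_M+\sum_{p<n/2}b_p(M)t^pq^{1-p}+\sum_{p\geq n/2}b_p(M)t^pq^{p+1-n}.
\]

For the rest of the introduction, assume that every closed factor has $n_i\geq2$ and $\ric_{g_i}=(n_i-1)g_i$. Then $\wh M$ is Ricci-flat and $\wt M$ has Einstein constant $m-1$. On an Einstein manifold $Y^n$ with constant $n-1$, we write $\lambda$, $\mu$ and $\kappa$ for the eigenvalues of $\Delta_0$ on functions, of $\Delta_1=\nabla^*\nabla$ on coclosed $1$-forms, and of $\Delta_E$ on TT-tensors. We call $\kappa$ \emph{supercritical} if $\kappa<-(n-1)^2/4$. Let
\[
A_Y=\sum q^{\xi_n(\lambda)},\qquad B_Y=\sum q^{\xi_n(\mu+1)},\qquad T_Y=\sum q^{\xi_n(\kappa)},
\]
where supercritical eigenvalues are omitted. Let $L_Y$ and $K_Y$ be the coefficients of $q$ in $A_Y$ and $B_Y$. With $w=q+q^{-1}$, define
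\[
F_Y^0=A_Y,\qquad F^1_Y=B_Y+wA_Y-q^{-1},\qquad F^2_Y=T_Y+wF^1_Y-K_Y-L_Yq^{-1},
\]
and $F_Y=F_Y^0+\epsilon F_Y^1+\epsilon^2F_Y^2$. We put $F_{S^0}=(1+q)(1+\epsilon+\epsilon^2)$.

Finally, let $\cU\subset L^2(S^2\wt M)$ be the closed span of the tensors $\psi\, r_i^2h$, where $h$ is a supercritical TT-eigentensor of a closed factor $M_i$ and the function $\psi$ is constant along $M_i$.

\begin{thm}\label{maineinstein}
The spaces $L^2(\wt M)$, $L^2(T^*\wt M)$ and $\cU^\perp$ have orthonormal bases of smooth eigensections with the following eigenvalues:
\begin{align*}
\wt\Delta_0:&\quad\lambda;\\
\wt\Delta_1:&\quad\lambda-m+1\ \ (\lambda\neq0),\qquad\mu;\\
\wt\Delta_E:&\quad\lambda-2m+2,\qquad\lambda-2m+2\ \ (\lambda\neq0,m),\qquad\mu-m+1\ \ (\mu\neq m-1),\qquad\kappa.
\end{align*}
Here $\lambda$, $\mu$, $\kappa$ belong to functions, coclosed $1$-forms and TT-tensors in $\cU^\perp$. No $\kappa$ is supercritical, and these numbers are determined by
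\begin{equation}\label{product}
\frac{F_{\wt M}}{1-q^2}\equiv\prod_{i=1}^k\frac{F_{M_i}}{1-q^2}\pmod{\epsilon^3}.
\end{equation}
The first two bases diagonalize the Friedrichs extensions of $\wt\Delta_0$ and $\wt\Delta_1$. The operator $\wt\Delta_E$ is bounded below on $C_c^\infty$ if and only if all closed factors are physically stable. In that case $\cU=0$, and the third basis diagonalizes its Friedrichs extension.
\end{thm}

The coefficients of $1,\epsilon,\epsilon^2$ in \eqref{product} give $A_{\wt M}$, $B_{\wt M}$, $T_{\wt M}$ in turn. For $\wt M=M*S^0$ one finds
\[
A_{\wt M}=\frac{A_M}{1-q},\quad B_{\wt M}=\frac{B_M+A_M-1}{1-q},\quad T_{\wt M}=\frac{T_M+(B_M-K_Mq)+(A_M-1-L_Mq)}{1-q},
\]
which recovers \cite[Theorems 2.1, 2.4 and 2.11]{Kro21}.

On $\cU$ a boundary condition has to be chosen. Fix orthonormal bases of the supercritical TT-eigentensors of the closed factors. For a basis element $h$ on $M_i$, write its eigenvalue as $-(n_i-1)^2/4-\tau^2$ with $\tau>0$, and choose a phase $\zeta=\zeta(h)\in\R$. We require the coefficient of $r_i^2h$ to behave, mode by mode, like a multiple of
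\begin{equation}\label{phase}
r_i^{-(n_i-1)/2}\cos(\tau\log r_i+\zeta)\qquad\text{as }r_i\to0 .
\end{equation}

\begin{thm}\label{mainsuper}
Every choice of phases defines a self-adjoint extension of $\wt\Delta_E$ with an orthonormal eigenbasis. On $\cU^\perp$ its eigenvalues are those of Theorem \ref{maineinstein}. Its eigentensors in $\cU$ are TT. For each $h$ as above and each term $q^e$ of $(1-q^2)A_{\wt M}/A_{M_i}$, counted with multiplicity, their eigenvalues are the numbers $\sigma^2-(m-1)^2/4$, where $\sigma^2\in\R$ solves
\begin{equation}\label{gamma}
\arg\Gamma\Big(z+\frac\sigma2\Big)+\arg\Gamma\Big(z-\frac\sigma2\Big)\equiv\zeta+\arg\Gamma(\ii\tau)\pmod\pi,\qquad z=\frac{2e+m-n_i}4+\frac{\ii\tau}2 .
\end{equation}
For each $(h,e)$, the negative eigenvalues form an infinite sequence, asymptotic to
\[
-4\exp\big(2(\zeta+\arg\Gamma(\ii\tau)+\pi j)/\tau\big),\qquad j\to\infty .
\]
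\end{thm}

For the limits of B\"ohm's metrics, $e\in\{0,1\}$, and the eigenvalue $-2(n-1)$ of $M$ gives $\tau=\frac12\sqrt{(n-1)(9-n)}$. On a sine-cone we can in fact treat all self-adjoint boundary conditions on $\cU$, see Remark \ref{allext}.

The idea of passing to harmonic sections on $\wh M$ is taken from \cite{Kro21}, where the resulting systems in two variables are solved by hand. We instead show that a space of ``polynomial'' sections is closed under all relevant operators, and then count dimensions. Separation of variables for forms on a cone is due to Cheeger \cite{Che83}. Harmonic oscillators on cones and their products, with the boundary condition $d_{\min}$, were used by \'Alvarez L\'opez and Calaza \cite{AC12}. Generating series for spectra are classical for space forms \cite{Ike80}, and conditions like \eqref{phase} go back to Case \cite{Cas50}. The method needs the divergence to commute with the Lichnerowicz Laplacian of the cone. We therefore obtain nothing for general tensors of higher rank, or for symmetric $2$-tensors over factors that are not Einstein.

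\subsection{Stability of joins}

Following \cite{Kro21}, an Einstein manifold is \emph{EH-stable} if $\Delta_E\geq0$ on TT-tensors. It is \emph{linearly stable} if $\Delta_E\geq0$ on divergence-free tensors whose trace has mean zero. The strict notions require $\Delta_E>0$.

If a factor is not physically stable, the proof of Theorem \ref{maineinstein} gives compactly supported TT-tensors of negative energy on $\wt M$. In this subsection and the next, we therefore assume that all closed factors are physically stable, and we use the Friedrichs extension. We also assume that no closed factor is a round sphere, since a factor $S^n$ can be replaced by $n+1$ copies of $S^0$. Summing over the closed factors, put
\[
I=\sum_i T_{M_i}\,A_{\wt M}/A_{M_i}.
\]

\begin{thm}\label{mainstab}
\begin{itemize}
\item[(i)] The number of negative TT-eigenvalues of $\wt\Delta_E$ is the sum of the coefficients of the negative powers of $q$ in $I$. The join is (strictly) EH-stable if and only if all closed factors are.
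\item[(ii)] The join is linearly stable if and only if every closed factor is EH-stable and its first positive Laplace eigenvalue satisfies $\eta_m(\xi_{n_i}(\lambda_1(M_i)))\geq2(m-1)$. The same holds for the strict notions, with strict inequality.
\end{itemize}
\end{thm}

\begin{cor}\label{iterated}
All iterated sine-cones over $M^n$ are linearly stable if and only if $M$ is EH-stable and $\lambda_1(M)\geq2(n+1)$.
\end{cor}

\subsection{Rigidity of joins}

An \emph{infinitesimal Einstein deformation} (IED) of $\wt M$ is a TT-tensor in the kernel of the Friedrichs extension of $\wt\Delta_E$. We do not address whether IEDs are integrable.

\begin{thm}\label{mainrigid}
The dimension of the space of IEDs of $\wt M$ is the constant term of $I$. The bounded IEDs are exactly the sums $\sum r_i^2h_i$, where $h_i$ is an IED of $M_i$.
\end{thm}

\begin{cor}\label{products}
Let $M^n$, $n\geq9$, be a Riemannian product whose only nonpositive TT-eigenvalue is the simple eigenvalue $-2(n-1)$. The space of IEDs of the $\ell$-fold sine-cone over $M$ has dimension $\binom{\ell+3}4$ if $n=9$, dimension $\binom{\ell+2}3$ if $n=10$, and is zero otherwise.
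\end{cor}

For $\ell=1$ this corrects \cite[Corollary 1.12]{Kro21}, where the case $n=10$ is missed. If $n=10$ and $h$ is the parallel trace-free tensor of the product, the deformation is $(5\cot^3\theta-3\cot\theta)\sin^2\theta\,h$.

\section{Computation of spectra on joins}

Let $Y^n$ be a Riemannian manifold, possibly incomplete, with cone $\ol Y$. We write $x=r\,dr$ and let $\iota$ be contraction with $r\partial_r$. The symbol $\ol\Delta$ stands for the Hodge Laplacian or, on a Ricci-flat cone, for $\Delta_0,\Delta_1,\Delta_E$ on symmetric tensors of rank $0,1,2$. Identifying fibres by radial parallel transport, we have
\[
\ol\Delta=-\partial_r^2-\frac nr\partial_r+\frac1{r^2}\Box ,
\]
where $\Box$ is the operator on $Y$ computed in the appendix. A section $r^\gamma\Phi$ with $\Phi$ radially parallel is said to have \emph{degree} $\gamma$. It is harmonic if and only if $\Box\Phi=\eta_n(\gamma)\Phi$, and in that case
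\begin{equation}\label{radial}
\ol\Delta(r^{\gamma+2j}\Phi)=-2j(2j+2\gamma+n-1)\,r^{\gamma+2j-2}\Phi .
\end{equation}
We use the word \emph{rank} for the tensor degree $p$. The \emph{series} of a graded space has one term $t^pq^\gamma$ (for forms) or $\epsilon^pq^\gamma$ (for symmetric tensors) for each basis element of rank $p$ and degree $\gamma$. Symmetric tensors always have rank at most $2$.

\subsection{Harmonic sections on products of cones}

An \emph{admissible family} on a closed factor $M_i$ is a sequence of harmonic sections $r_i^{\gamma_a}\Phi_a$, each of a fixed rank, such that the $\Phi_a$ are orthonormal in $L^2(M_i)$, $\gamma_a>-(n_i+1)/2$ and $\gamma_a\to\infty$. It is \emph{complete} if the $\Phi_a$ form a basis. Let $\cP_i$ be the span of the sections $r_i^{\gamma_a+2j}\Phi_a$, $j\geq0$. For $M_i=S^0$, let $\cP_i$ be the space of polynomial sections on $\R$.

Let $\cP$ be the span of the exterior (respectively symmetric) products of elements of $\cP_1,\dots,\cP_k$. Put $\cH=\cP\cap\ker\wh\Delta$ and $\cS=\cP|_{\wt M}$.

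\begin{prop}\label{fischer}
\begin{itemize}
\item[(i)] $\cP=\bigoplus_{j\geq0}s^{2j}\cH$. Hence the series of $\cH$ is $1-q^2$ times the product of the series of the $\cP_i$.
\item[(ii)] Restriction maps $\cH$ bijectively onto $\cS\subset L^2$. On $\cS$ the operator $\Box$ is symmetric and diagonalizable, with eigenvalues $\eta_m(\gamma)$, where $\gamma$ runs over the degrees in $\cH$.
\item[(iii)] A radially parallel section $\Phi$ with $\Phi|_{\wt M}\in L^2$ is orthogonal to $\cS$ on $\wt M$ if and only if $e^{-s^2}\Phi\perp e^{-s^2/2}\cP$ in $L^2(\wh M)$. If all families are complete, $\cS$ is dense.
\end{itemize}
\end{prop}

\begin{proof}
On a product of sections from different cones, $\wh\Delta$ acts as the sum of the $\ol\Delta_i$. So $\cP$ is invariant under $\wh\Delta$ and under multiplication by $s^2$. Its homogeneous parts $\cP_\gamma$ are finite-dimensional and vanish for $\gamma\leq-(m+1)/2$. Thus the constant in \eqref{radial}, with $n=m$, is nonzero for all $j\geq1$. If (i) holds in degree $\gamma-2$, it follows that $\wh\Delta:s^2\cP_{\gamma-2}\to\cP_{\gamma-2}$ is bijective. Then $\cP_\gamma=\cH_\gamma\oplus s^2\cP_{\gamma-2}$, and (i) follows by induction.

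Put $\nu_a=\gamma_a+(n_i-1)/2>-1$, and let $L_j^{\nu}$ be the Laguerre polynomials. The sections
\[
e^{-r_i^2/2}\,r_i^{\gamma_a}L_j^{\nu_a}(r_i^2)\,\Phi_a,\qquad j\geq0,
\]
are eigensections of $\ol\Delta_i+r_i^2$. They form an orthogonal basis of $L^2(r_i^{n_i}dr_i)\otimes\Phi_a$. On $\R$, the Hermite functions play the same role. Taking products, we see that $\wh\Delta+s^2$ is symmetric on $e^{-s^2/2}\cP\subset L^2(\wh M)$. For $u\in\cH_\gamma$ we have
\[
(\wh\Delta+s^2)(e^{-s^2/2}u)=(2\gamma+m+1)e^{-s^2/2}u .
\]
So elements of $\cH$ of different degrees are orthogonal on $\wt M$, and (ii) follows from (i). The first claim of (iii) holds because $\cP$ is spanned by homogeneous sections. The second follows from the completeness of the Laguerre and Hermite functions.
\end{proof}

The proof applies equally to a single factor, and to a product of lines.

Let $\cA\subset\cS$ consist of the sections annihilated by $\iota$. We regard them as forms or tensors on $\wt M$.

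\begin{lem}\label{closure}
Suppose that each $\cP_i$ is invariant under $\iota_i$ and under multiplication by $x_i$. Then $\cS$ consists exactly of the sections whose components, in the sense of the appendix, lie in $\cA$. For forms, $\cA$ is preserved by $d$ and $\delta$. For symmetric tensors, it is preserved by $d,\delta,\delta^*,\tr$, multiplication by $\wt g$, and $\wt\Delta_0,\wt\Delta_1,\wt\Delta_E$. On $\cA$, the pairs $(d,\delta)$ and $(\delta^*,\delta)$ are adjoint and the Laplacians are symmetric.
\end{lem}

\begin{proof}
On $\wh M$ we have $x=\sum x_i$ and $\iota=\sum\iota_i$, so $\cP$ is invariant under both. On $\wt M$ we have $x=ds$. The components of a form $\Phi$ are $\beta=\iota\Phi$ and $\alpha=\Phi-x\wedge\beta$. Those of a $2$-tensor are $f=\iota\iota\Phi$, $\omega=\iota\Phi-fx$ and $h=\Phi-f\,x\otimes x-x\odot\omega$. This proves the first claim. Since $\Box$ preserves $\cS$, each entry of the matrices \eqref{boxforms}--\eqref{boxtwo} preserves $\cA$. The statements on adjoints are the entries of the identity $\Box=\Box^*$ on $\cS$.
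\end{proof}

Thus no boundary terms appear at the singular set. To identify operator domains, fix a smooth $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_R(r)=\chi(-R^{-1}\log r)$. Then $\chi_R$ vanishes near $r=0$, and
\begin{equation}\label{cutoff}
\int_0^1|\chi_R'|^2\,r^{2\gamma+n}\,dr=O(R^{-1})\quad\text{as }R\to\infty,\qquad\text{if }\gamma\geq-\tfrac{n-1}2 .
\end{equation}

\subsection{The Hodge Laplacian}

Let $\psi$ be a coclosed $p$-form on $Y^n$ with $\Delta_H\psi=\lambda\psi$, where $\lambda\geq0$ and $d\psi=0$ if $\lambda=0$. Let $a$ be the larger root of
\begin{equation}\label{root}
a(a+n-1-2p)=\lambda .
\end{equation}
Pull $\psi$ back to $\ol Y$ and put $u=r^a\psi$. This form has degree $\gamma=a-p=\xi_n(\lambda-p(n-1-p))$, and it satisfies $\iota u=0$ and $\iota\,du=au$. The \emph{standard forms} of $\psi$ are
\[
\begin{array}{ll}
u,\quad du,\quad x\wedge u-(2\gamma+n-1)^{-1}r^2du,\quad x\wedge du&\text{if }\lambda>0,\\[2pt]
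u,\quad x\wedge u&\text{if }\lambda=0,\ p<n/2,\\[2pt]
u,\quad du&\text{if }\lambda=0,\ p\geq n/2 .
\end{array}
\]
Define the \emph{weight} of a homogeneous form as its degree plus its rank.

\begin{lem}\label{standard}
The standard forms are harmonic and have degree $>-(n+1)/2$. Along $Y$ they form a basis of the span of $\psi,d\psi,dr\wedge\psi,dr\wedge d\psi$. Their span over $\R[r^2]$ is invariant under $\iota$, $x\wedge$ and $d$. Their series is the contribution of $\psi$ to $H_Y$. Their weights are positive, except that $u$ has weight zero if $\lambda=0$ and $p<n/2$. Moreover, $H_Y$ determines the Hodge spectrum.
\end{lem}

\begin{proof}
The form $u$ is harmonic by \eqref{boxforms}, hence so is $du$. For the others use \eqref{comm} and \eqref{radial}. We have $\gamma\geq-(n-1)/2$, with equality only if $\lambda=0$ and $p=(n-1)/2$, and in that case $du$ is not on the list. This gives the bound on the degrees. In the second case of the list, $a=0$ and $du=0$. In the third, $a=2p+1-n>0$ and $a\,x\wedge u=r^2du$. The next four claims now follow by inspection, using $\iota(x\wedge v)+x\wedge\iota v=r^2v$.

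For the last claim put $a^*=a+n-1-2p\geq0$. The quantity (degree) $+\,n+1\,-$ (rank) equals $a^*$ for $du$ and $x\wedge du$, and $a^*+2$ for the other forms. It vanishes only for $du$ in the third case. Together with the terms of weight zero, this lets us read off all $b_p$ from $H_Y$. Then $Z_Y$ is obtained by division.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainforms}]
On each closed factor, take the standard forms of an orthonormal basis of coclosed eigenforms. Two standard forms of the same $\psi$ and the same rank have different $\Box$-eigenvalues. By the Hodge decomposition, we therefore get a complete admissible family after normalization. The series of $\cP_i$ is $H_{M_i}/(1-q^2)$, also for $M_i=S^0$. Lemma \ref{closure} applies, and $\cA$ is dense in $L^2$.

\emph{Step 1: diagonalization.} Let $\cA_c\subset\cA$ consist of the coclosed forms. By \eqref{boxforms}, it is $\Box$-invariant, and in each rank $\Box$ differs from $\Delta_H$ on it by a constant. So $\cA_c$ is spanned by eigenforms, and those with eigenvalue zero are closed. For $\alpha\in\cA$, the form $\delta\alpha\in\cA_c$ is orthogonal to the latter. Hence $\delta\alpha=\delta d\beta$ for some $\beta\in\cA_c$, and $\cA=\cA_c\oplus d\cA_c$.

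\emph{Step 2: counting.} Weights are additive under products. So all weights in $\cP$ are nonnegative, and an element of weight zero has rank at most $\sum n_i/2<m/2$.

Let $\psi\in\cA_c$ be an eigenform of rank $p$. By Proposition \ref{fischer}(ii), it is the restriction of a sum of elements of $\cH$ whose weights are roots of \eqref{root} with $n=m$. If the roots differ, the smaller one is negative, or it is zero and $p\geq m/2$. Neither occurs in $\cP$. Therefore $s^a\psi\in\cH$ for the larger root $a$, and all standard forms of $\psi$ lie in $\cH$.

Let $\psi$ run through an orthonormal eigenbasis of $\cA_c$. By Step 1 and Lemma \ref{closure}, the restrictions of its standard forms form a basis of $\cS$. So the series of $\cH$ is the series $H_{\wt M}$ formed with the eigenvalues on $\cA$. Proposition \ref{fischer}(i) gives the product formula.

\emph{Step 3: the domain.} It remains to show that $\cA$ lies in the domain of $d_{\min}$. Indeed, $\cA$ is preserved by $d$ and $\delta$, so it then lies in the domain of $\Delta_H$, and we have found a complete eigenbasis.

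On a closed factor, $\cP_i$ is spanned by forms $f$ of degree $\geq-(n_i-1)/2$ and by the forms $f=du$. Approximate the former by $f_R=\chi_Rf$ and the latter by $f_R=d(\chi_Ru)$. By \eqref{cutoff}, $f_R\to f$ and $df_R\to df$ in $L^2(\{r_i<2\})$. Taking products, every homogeneous $f\in\cP$ is approximated in the same sense on $\{1<s<2\}$, by forms whose pullbacks to the level sets of $s$ have compact support. By Fubini's theorem, a subsequence converges in the graph norm of $d$ on almost every level set. By homogeneity, the pullback of $f$ to $\wt M$ lies in the domain of $d_{\min}$. These pullbacks span $\cA$.
\end{proof}

\subsection{The connection Laplacian and the Einstein operator}

From now on the closed factors are Einstein, as in Theorem \ref{maineinstein}. We write $\mathring\nabla^2$ for the trace-free Hessian. For closed $Y$, the exponents in the next lemma are the indicial roots of \cite[Theorem 1.1]{KS22}. We give a proof because we need their multiplicities, also when $Y$ is incomplete.

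\begin{lem}\label{blocks}
Let $Y^n$ be connected with $\ric=(n-1)g$, and either $n\geq3$ or $Y$ a closed surface. Let $\cA^p$, $p=0,1,2$, be spaces of smooth symmetric $L^2$-tensors with $1\in\cA^0$ and with the invariance and adjointness properties of Lemma \ref{closure}. Let $D\subset\cA^1$ and $TT\subset\cA^2$ be the subspaces of coclosed forms and of TT-tensors. Suppose that $\Delta_0|_{\cA^0}$, $\Delta_1|_D$ and $\Delta_E|_{TT}$ are diagonalizable, with eigenvalues tending to infinity. Then there are orthogonal decompositions
\begin{equation}\label{decomp}
\cA^1=d\cA^0\oplus D,\qquad\cA^2=\cA^0g\oplus\mathring\nabla^2\cA^0\oplus\delta^*D\oplus TT .
\end{equation}
Consider $\Box$ on rank $p$ tensors with components in these spaces. Its eigenvalues $\nu<-(n-1)^2/4$ are exactly the supercritical $\kappa$, and its other eigenvalues satisfy $\sum q^{\xi_n(\nu)}=F^p_Y$.
\end{lem}

\begin{proof}
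Let $v\in\cA^0$ and $\omega\in D$ be eigensections, with eigenvalues $\lambda=\eta_n(c)$ and $\mu=\eta_n(b)-1$. By \eqref{divs} and integration by parts, $\lambda=0$ or $\lambda\geq n$, and $\mu\geq n-1$. So we may take $c=0$ or $c\geq1$, and $b\geq1$. Furthermore, $\mathring\nabla^2v=0$ exactly if $\lambda\in\{0,n\}$, and $\delta^*\omega=0$ exactly if $\mu=n-1$.

The divergence of an element of $\cA^1$ is orthogonal to the constants, so it lies in $\Delta_0\cA^0$. This gives the first decomposition. If $h\in\cA^2$ is trace-free, then $\delta h$ is a finite combination of eigenforms $dv$ and $\omega$. It is orthogonal to those with $\mathring\nabla^2v=0$ or $\delta^*\omega=0$. By \eqref{divs}, $\delta h\in\delta(\mathring\nabla^2\cA^0+\delta^*D)$, which gives the second decomposition.

We now apply \eqref{boxone}, \eqref{boxtwo}, \eqref{lich} and \eqref{divs}. In the matrices below, the columns are the images of the listed sections. We have $\eta_n(c\pm1)=\lambda+1\pm(2c+n-1)$, and these two numbers have product $(\lambda-n)(\lambda+n-2)$.

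In rank $1$, the section $(0,\omega)$ has eigenvalue $\eta_n(b)$. On $(v,0),(0,dv)$, the operator $\Box$ acts by
\[
\begin{pmatrix}\lambda+n&-2\lambda\\-2&\lambda-n+2\end{pmatrix},
\]
with eigenvalues $\eta_n(c\pm1)$. For $\lambda=0$ only $\eta_n(c+1)$ remains. The exponents add up to $F^1_Y$.

In rank $2$, the section $(0,0,h)$ with $h\in TT$ has eigenvalue $\kappa$, and $(v,0,vg)$ has eigenvalue $\eta_n(c)$. On $(0,\omega,0),(0,0,\delta^*\omega)$ and on $(nv,0,-vg),(0,dv,0),(0,0,\mathring\nabla^2v)$, the matrices are
\[
\begin{pmatrix}\mu+n+3&n-1-\mu\\-4&\mu-n+1\end{pmatrix},\qquad
\begin{pmatrix}\lambda+2n+2&-\frac{4\lambda}n&0\\-2n-2&\lambda+4&-\frac{2(n-1)(\lambda-n)}n\\0&-4&\lambda-2n+2\end{pmatrix}.
\]
The first has eigenvalues $\eta_n(b\pm1)$. For $\mu=n-1$ only $\eta_n(b+1)$ remains. The characteristic polynomial of the second, in the variable $y=\nu-\lambda$, is
\[
y\big((y-4)^2-4(2c+n-1)^2\big).
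\]
So its eigenvalues are $\eta_n(c+2),\eta_n(c),\eta_n(c-2)$. The last is absent for $\lambda=n$, and the last two are absent for $\lambda=0$.

When $c-2$ occurs, it exceeds $-1$. If $n=2$, then $Y$ is $S^2$ or $\R P^2$, so $c$ is an integer and $c-2\geq0$. Thus all exponents that occur are at least $-(n-1)/2$, and they are values of $\xi_n$. They add up to
\[
T+(wB-K)+A+q^2A+(A-1)+q^{-2}(A-1-Lq)=F^2_Y .\qedhere
\]
\end{proof}

On a closed factor $M^n$, the lemma applies to the finite sums of eigensections. As admissible family we take the sections $r^{\xi_n(\nu)}\Phi$, where $\Phi$ runs over an orthonormal eigenbasis of $\Box$ with the supercritical tensors left out. Its series is $F_M$. Its span contains every homogeneous harmonic tensor of real degree $\geq-(n-1)/2$.

\begin{lem}\label{invariance}
The resulting space $\cP_i$ is invariant under $\iota$ and under multiplication by $x$.
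\end{lem}

\begin{proof}
Let $u$ belong to the family and have degree $\gamma$. Let $u'$ be $\iota u$, or the product of $x$ and $u$. By \eqref{comm}, $u''=\ol\Delta u'$ is a multiple of $\ol\delta u$, $du$ or $\ol\delta{}^*u$. So it is harmonic of degree $\gamma-1$.

We claim that $u''=0$ or $\gamma-1\geq-(n-1)/2$. If $n=2$, this holds because $u$ lifts to a polynomial tensor on $\R^3$. If $n\geq3$, it is clear for $\gamma\geq0$. For $\gamma<0$, the proof of Lemma \ref{blocks} shows that $u$ has rank $2$ and comes from TT-tensors $h$ and from eigenfunctions $v$ with $c=\gamma+2\in(1,2)$. Each such $v$ contributes one dimension. The Hessian of the harmonic function $r^cv$ is harmonic of degree $\gamma$, and its $dr\otimes dr$ component is $c(c-1)r^\gamma v$. So $u$ is the sum of such a Hessian and a tensor $r^{\gamma+2}h$. Both are divergence-free, and the claim follows.

If $u''=0$, then $u'$ is harmonic and lies in $\cP_i$. Otherwise $u''\in\cP_i$, and by \eqref{radial} the section $u'+r^2u''/(2(2\gamma+n-1))$ is harmonic of degree $\gamma+1$. Again $u'\in\cP_i$.
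\end{proof}

\begin{lem}\label{inherited}
Let $h$ be a TT-eigentensor on $M_i$ with eigenvalue $\kappa$, and let $\psi\in C^\infty(\wt M)$ be constant along $M_i$. Then $\psi r_i^2h$ is TT on $\wt M$, and
\[
\wt\Delta_E(\psi r_i^2h)=(\wt\Delta_0\psi+\kappa r_i^{-2}\psi)\,r_i^2h .
\]
\end{lem}

\begin{proof}
Extend $\psi$ to $\wh M$ with degree zero. The tensor $r_i^2h$ is parallel in the direction of $\nabla\psi$. By \eqref{boxtwo} on $M_i$, it satisfies $\wh\Delta(r_i^2h)=\kappa r_i^{-2}\cdot r_i^2h$. Hence $\Box(\psi r_i^2h)$ equals the right-hand side above, which is annihilated by $\iota$. The three components of \eqref{boxtwo} on $\wt M$ now give the claim.
\end{proof}

Let $\ol M{}'$ be the product of the cones other than $\ol M_i$. Let $N=m-n_i$ be its dimension and $(M',g')$ its link. With $r_i=\sin\theta$, $0<\theta<\pi/2$, we have outside a null set
\[
\wt g=d\theta^2+\sin^2\theta\,g_i+\cos^2\theta\,g' .
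\]
For $\psi=(\sin\theta)^{-n_i/2}(\cos\theta)^{-(N-1)/2}\phi(\theta)\,v$ with $v\in C^\infty(M')$, the operator $\wt\Delta_E+(m-1)^2/4$ acts on $\phi\, v\in L^2(d\theta\,dV_{g'})$ as
\begin{equation}\label{PT}
-\partial_\theta^2+\frac{\kappa+\frac14(n_i-1)^2-\frac14}{\sin^2\theta}+\frac{\Delta'_0+\frac14(N-2)^2-\frac14}{\cos^2\theta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{maineinstein}]
By Lemma \ref{invariance}, Lemma \ref{closure} applies. On $\cA^0$, $D$ and $TT$, the operator $\Box$ equals $\wt\Delta_0$, $\wt\Delta_1+1$ and $\wt\Delta_E$, respectively. These subspaces are $\Box$-invariant, so the three operators are diagonalizable on them. Hence Lemma \ref{blocks} applies to $Y=\wt M$.

In a product of total rank at most $2$, at most one factor has negative degree, and that degree is at least $-(n_i-1)/2$. So every degree $\gamma$ in $\cH$ exceeds $-(m-1)/2$, and $\xi_m(\eta_m(\gamma))=\gamma$. Lemma \ref{blocks} and Proposition \ref{fischer}(ii) now show that no $\kappa$ is supercritical and that the series of $\cH$ is $F_{\wt M}$. Proposition \ref{fischer}(i) gives \eqref{product}. The list of eigenvalues follows from \eqref{decomp} and \eqref{lich}.

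The families are complete in ranks $0$ and $1$, so $\cA^0$ and $\cA^1$ are dense. In rank $2$, only the supercritical tensors were left out. So the orthogonal complement of $e^{-s^2/2}\cP$ in $L^2(S^2\wh M)$ consists of the sums of tensors $\psi r_i^2h$, with $h$ supercritical and $\psi$ constant along $M_i$. By Proposition \ref{fischer}(iii), the closure of $\cA^2$ is $\cU^\perp$.

If some $\kappa$ of $M_i$ is supercritical, the coefficient of $\sin^{-2}\theta$ in \eqref{PT} is less than $-1/4$. Fix $v\in C_c^\infty(M')$ and let $\phi$ concentrate near $\theta=0$. Since $1/4$ is the sharp constant in Hardy's inequality, $\wt\Delta_E$ is unbounded below on compactly supported TT-tensors.

Now let $\Delta$ be $\wt\Delta_0$ or $\wt\Delta_1$, or let it be $\wt\Delta_E$ and assume $\cU=0$. We have an orthonormal eigenbasis with eigenvalues bounded below. Expanding in it shows that $\Delta$ is bounded below on $C_c^\infty$.

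Each $u\in\cA$ satisfies $|u|\leq C\prod r_i^{-(n_i-1)/2}$, and the volume element of $\wt M$ contains the factor $\prod r_i^{n_i}$. Here the products are over the closed factors. By \eqref{cutoff}, the compactly supported functions $\wt\chi_R=\prod\chi_R(r_i)$ satisfy
\begin{equation}\label{cutoff2}
\big\|\,|d\wt\chi_R|\,u\big\|_{L^2}\to0\qquad\text{as }R\to\infty .
\end{equation}
If $\Delta u=\nu u$, then
\[
\big(\Delta(\wt\chi_Ru),\wt\chi_Ru\big)=\nu\|\wt\chi_Ru\|^2+\big\|\,|d\wt\chi_R|\,u\big\|^2 .
\]
Thus $\wt\chi_Ru$ is bounded in the form norm and converges to $u$ in $L^2$. So $u$ lies in the form domain, and therefore in the domain of the Friedrichs extension.
\end{proof}

\subsection{The supercritical modes}

\begin{proof}[Proof of Theorem \ref{mainsuper}]
Apply Proposition \ref{fischer} to the functions on $\ol M{}'$. It gives an orthonormal basis of $L^2(M')$ consisting of restrictions $v$ of homogeneous harmonic functions. Their degrees $e$ are the exponents of $(1-q^2)A_{\wt M}/A_{M_i}$, and $\Delta_0'v=e(e+N-2)v$. Hence $\cU$ is the orthogonal sum of copies of $L^2(0,\pi/2)$ indexed by the pairs $(h,v)$. On each copy, \eqref{PT} becomes
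\[
P=-\partial_\theta^2-\frac{\tau^2+\frac14}{\sin^2\theta}+\frac{\beta^2-\frac14}{\cos^2\theta},\qquad\beta=e+\frac N2-1\geq-\frac12 .
\]
The endpoint $0$ is in the limit circle case. There we impose the behaviour $\theta^{1/2}\cos(\tau\log\theta+\zeta)$, which is the meaning of \eqref{phase}. If $\beta<1$, the endpoint $\pi/2$ is also in the limit circle case, and we impose the behaviour $(\cos\theta)^{\beta+1/2}$. If $\beta\geq1$, it is in the limit point case and the potential tends to $+\infty$. In either case, Sturm--Liouville theory \cite{Wei87} shows that $P$ is self-adjoint with compact resolvent.

Note that $z=(1+\beta+\ii\tau)/2$. Up to a constant, the solution of $P\phi=\sigma^2\phi$ with the required behaviour at $\pi/2$ is
\[
\phi=(\sin\theta)^{\frac12+\ii\tau}(\cos\theta)^{\frac12+\beta}\,{}_2F_1\Big(z+\frac\sigma2,z-\frac\sigma2;1+\beta;\cos^2\theta\Big).
\]
The corresponding $\psi$ is $(\cos\theta)^ev$ times an analytic function of $\cos^2\theta$. So it is smooth on all of $\wt M$, including the set $\theta=\pi/2$, which belongs to $\wt M$ when $\ol M{}'$ is Euclidean. For real $\sigma^2$, the connection formula \cite[\S15.8]{DLMF} gives
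\begin{equation}\label{connection}
\phi=\theta^{1/2}\big(\ol C\,\theta^{\ii\tau}+C\,\theta^{-\ii\tau}+O(\theta^2)\big),\qquad C=\frac{\Gamma(1+\beta)\Gamma(\ii\tau)}{\Gamma(z+\frac\sigma2)\Gamma(z-\frac\sigma2)} .
\end{equation}
Here $\sigma$ is real or imaginary, so $z\pm\sigma/2$ is not a pole and $C\neq0$. The boundary condition at $0$ says that $-\arg C\equiv\zeta$ modulo $\pi$, which is \eqref{gamma}.

Together with the basis of $\cU^\perp$, we obtain an orthonormal basis of $L^2(S^2\wt M)$ consisting of smooth eigentensors. The operator which is diagonal in this basis is self-adjoint. It extends $\wt\Delta_E|_{C_c^\infty}$, as one sees by integrating by parts against each basis element. The eigentensors in $\cU$ are TT by Lemma \ref{inherited}.

Finally, let $\sigma=\ii y$ with $y\to\infty$. By Stirling's formula, a continuous branch of the left-hand side of \eqref{gamma} is $\tau\log(y/2)+o(1)$, and its derivative is $(\tau+o(1))/y$. This gives the stated asymptotics.
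\end{proof}

\begin{rem}\label{allext}
On a sine-cone there are only finitely many pairs $(h,v)$, since $v$ is the even or the odd function on $S^0$. Write each component as $\phi\sim\tau^{-1/2}\theta^{1/2}(c_+\theta^{\ii\tau}+c_-\theta^{-\ii\tau})$. The boundary form is a multiple of $\sum(|c_+|^2-|c_-|^2)$. So the self-adjoint boundary conditions on $\cU$ are exactly those of the form $c_-=Uc_+$ with $U$ unitary. By \eqref{connection}, the eigenvalue $\sigma^2-(m-1)^2/4$ then has multiplicity $\dim\ker(U-\mathrm{diag}(C/\ol C))$ in $\cU$. This includes the case of different phases at the two tips.
\end{rem}

\section{Stability of joins}

We keep the assumptions of Theorem \ref{mainstab}. Let $\ell$ be the number of factors $S^0$. Sums and products below run over the closed factors, and we abbreviate $A_{M_i}$ to $A_i$, and so on.

\begin{lem}\label{low}
The series $T_{\wt M}-I$ contains only positive powers of $q$.
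\end{lem}

\begin{proof}
By Obata's theorem \cite{Oba62}, a closed factor which is not a round sphere has $\lambda_1>n_i$. So all exponents of $A_i-1$ exceed $1$, and $L_i=0$. It follows that $F_i^1=B_i+q+w(A_i-1)$ and $G_i=F^1_i/A_i$ have only positive exponents. Formula \eqref{product} gives
\begin{equation}\label{AB}
A_{\wt M}=\frac{1-q^2}{(1-q)^\ell}\prod\frac{A_i}{1-q^2},\qquad B_{\wt M}=q^{-1}+A_{\wt M}\Big(\ell-w+\sum G_i\Big).
\end{equation}
In particular, $A_{\wt M}=1+\ell q+\dots$, where the remaining exponents exceed $1$. Thus $L_{\wt M}=\ell$.

Let $a_i$ be the coefficient of $q^2$ in $A_i$. The coefficient of $q$ in $A_{\wt M}(\ell+\sum G_i)$ is $\ell^2+\sum(K_i+1+a_i)$. The coefficient of $q$ in $wA_{\wt M}$ is $\binom{\ell+1}2+\sum(1+a_i)$. Hence $K_{\wt M}=\binom\ell2+\sum K_i$.

The coefficient of $\epsilon^2$ in \eqref{product} yields
\[
T_{\wt M}-I=K_{\wt M}+\ell q^{-1}+A_{\wt M}\Big[\binom{\ell+1}2-\ell w+\ell\sum G_i+\sum_{i<j}G_iG_j-\sum\frac{K_i}{A_i}\Big].
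\]
Modulo positive powers of $q$, this equals $K_{\wt M}+\binom{\ell+1}2-\ell^2-\sum K_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainstab}]
By \eqref{cutoff2}, every weakly divergence-free $L^2$-tensor is orthogonal to $\delta^*\cA^1$. By \eqref{decomp}, such tensors therefore form the closed span of the TT-eigentensors in $\cA^2$ and of the tensors
\[
\wt\nabla^2v+(\lambda-m+1)v\wt g,\qquad\text{where }\wt\Delta_0v=\lambda v,\quad\lambda\neq m .
\]
The latter have trace $(m-1)(\lambda-m)v$ and eigenvalue $\lambda-2(m-1)$. In particular, $T_{\wt M}$ records the spectrum on all TT-tensors in $L^2$.

For $\gamma>-(m-1)/2$, the numbers $\eta_m(\gamma)$ and $\gamma$ have the same sign. The series $A_{\wt M}/A_i$ has nonnegative coefficients and begins with $1$. Thus (i) follows from Lemma \ref{low}.

The condition on the mean of the trace removes $\lambda=0$. So linear stability requires, in addition to EH-stability, that $\eta_m(c)\geq2(m-1)$ for every exponent $c>1$ of $A_{\wt M}$. This holds strictly for $c\geq2$. By \eqref{AB}, the exponents of $A_{\wt M}$ in $(1,2)$ are those of the $A_i$. This proves (ii).
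\end{proof}

\begin{proof}[Proof of Corollary \ref{iterated}]
Let $c=\xi_n(\lambda_1(M))$. The inequality in Theorem \ref{mainstab}(ii) reads $(m-1)(2-c)\leq c^2$. It holds for all $m>n$ if and only if $c\geq2$, that is, $\lambda_1(M)\geq2(n+1)$.
\end{proof}

\section{Infinitesimal deformability of joins}

\begin{proof}[Proof of Theorem \ref{mainrigid}]
The first claim follows from Lemma \ref{low}. For the second, fix a TT-eigentensor $h$ of $M_i$ with eigenvalue $\kappa$, and put $\gamma=\xi_{n_i}(\kappa)$. The elements of $\cP$ of the form
\[
\sum_{j\geq0}r_i^{\gamma+2j}f_j\cdot r_i^2h,\qquad f_j\text{ a function on }\ol M{}',
\]
form a subspace invariant under $\wh\Delta$ and $s^2$. The proof of Proposition \ref{fischer}(i) shows that its harmonic elements have series $q^\gamma A_{\wt M}/A_i$. They restrict to TT-tensors by Lemma \ref{inherited}. By the first claim, those of degree zero span all IEDs as $h$ varies over orthonormal eigenbases.

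Degree zero occurs only for $\gamma\leq0$. If $\gamma=0$, the element is a multiple of $r_i^2h$, which is bounded. Let $\gamma<0$. By \eqref{radial}, harmonicity says that $f_{j+1}$ is a nonzero multiple of $\ol\Delta{}'f_j$. So a nonzero element has $f_0\neq0$, and it is unbounded as $r_i\to0$. The $h$-component of a bounded tensor is bounded, since it is obtained by taking the $L^2(M_i)$-product with $h$. Thus a bounded IED has no component with $\gamma<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{products}]
Here $I=T_M/(1-q)^\ell$. Its constant term is $\binom{\ell+j-1}j$ if $\xi_n(-2(n-1))=-j$ for an integer $j\geq0$, and zero otherwise. The condition means that $j(n-1-j)=2(n-1)$ and $j\leq(n-1)/2$. The equation is equivalent to $n=j+3+4/(j-2)$. The only solutions are $(n,j)=(9,4)$ and $(n,j)=(10,3)$.
\end{proof}

\appendix
\section{Formulas for Laplace-type operators on cones}

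We use $\omega\odot\omega'=\omega\otimes\omega'+\omega'\otimes\omega$, the divergence $\delta=-\tr\nabla$, and the symmetrized covariant derivative $\delta^*$. Along $Y=\{r=1\}$, write
\begin{itemize}
\item a $p$-form as $(\alpha,\beta)=\alpha+dr\wedge\beta$;
\item a symmetric tensor of rank $1$ as $(f,\omega)=f\,dr+\omega$;
\item a symmetric tensor of rank $2$ as $(f,\omega,h)=f\,dr\otimes dr+dr\odot\omega+h$.
\end{itemize}
For $X\in TY$ we have $\ol\nabla_Xdr=X^\flat$ and $\ol\nabla_X\omega=\nabla_X\omega-\omega(X)dr$. Therefore
\begin{align*}
\ol\nabla_X(\alpha,\beta)&=(\nabla_X\alpha+X^\flat\wedge\beta,\ \nabla_X\beta-\iota_X\alpha),\\
\ol\nabla_X(f,\omega,h)&=(Xf-2\omega(X),\ \nabla_X\omega+fX^\flat-h(X,\cdot),\ \nabla_Xh+X^\flat\odot\omega).
\end{align*}
The curvature tensor of the cone vanishes on $\partial_r$. On $TY$ it equals that of $Y$ minus the tensor of constant curvature one. So the Weitzenb\"ock term on $p$-forms differs from that of $Y$ by $(-p(n-p)\alpha,-(p-1)(n+1-p)\beta)$. The curvature term of $\ol\Delta_E$ is $(0,0,-2\mathring Rh+2(\tr h)g-2h)$. Differentiating twice and taking the trace gives
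\begin{align}
\Box(\alpha,\beta)&=\big(\Delta_H\alpha-p(n-1-p)\alpha-2d\beta,\ \ \Delta_H\beta-(p-2)(n+1-p)\beta-2\delta\alpha\big),\label{boxforms}\\
\Box(f,\omega)&=\big((\Delta_0+n)f-2\delta\omega,\ \ (\Delta_1+1)\omega-2df\big),\label{boxone}\\
\Box(f,\omega,h)&=\big((\Delta_0+2n)f-4\delta\omega-2\tr h,\ \ (\Delta_1+n+3)\omega-2df-2\delta h,\notag\\
&\qquad\Delta_Eh-4\delta^*\omega-2fg+2(\tr h)g\big).\label{boxtwo}
\end{align}

Since $\ol\nabla x=\ol g$ and the curvature vanishes on $\partial_r$, we also have
\begin{equation}\label{comm}
[\ol\Delta,x\wedge]=-2d,\qquad[\ol\Delta,x\odot]=-4\ol\delta{}^*\ \text{ on $1$-forms},\qquad[\ol\Delta,\iota]=2\ol\delta .
\end{equation}

On an Einstein manifold, the Lichnerowicz Laplacian commutes with the trace, with $d$ on functions, with $\delta^*$ on $1$-forms and with $\delta$ in ranks $1$ and $2$; see \cite{Lic61} and \cite[Section 2]{Kro21}. Let $\ric=(n-1)g$, $\Delta_0v=\lambda v$, $\delta\omega=0$ and $\Delta_1\omega=\mu\omega$. Then
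\begin{equation}\label{lich}
\begin{aligned}
\Delta_1dv&=(\lambda-n+1)dv,&\Delta_E\delta^*\omega&=(\mu-n+1)\delta^*\omega,\\
\Delta_E(vg)&=(\lambda-2n+2)vg,\qquad&\Delta_E\mathring\nabla^2v&=(\lambda-2n+2)\mathring\nabla^2v,
\end{aligned}
\end{equation}
and Bochner's formula gives
\begin{equation}\label{divs}
\delta\mathring\nabla^2v=\tfrac{n-1}n(\lambda-n)\,dv,\qquad\delta\delta^*\omega=\tfrac12(\mu-n+1)\,\omega .
\end{equation}

\end{document}
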